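\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\Hom}{\mathrm{Homeo}(\mathbb{S}^{1})}
\newcommand{\Homk}{\mathrm{Homeo}_{k}(\mathbb{S}^{1})}
\newcommand{\SO}{\mathrm{SO}(2,\mathbb{R})}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb{R})}
\newcommand{\PSLk}{\mathrm{PSL}_{k}(2,\mathbb{R})}
\newcommand{\Aff}{\mathrm{Aff}_{+}(\mathbb{R})}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tG}{\widetilde{G}}

\title[Classification of transitive circle groups]{Connected stabilisers and the classification of transitive circle groups}
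\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giblin and Markovic classified the transitive subgroups of $\Hom$ that contain a non-constant path. The closed ones are conjugate to $\SO$, $\PSLk$ or $\Homk$. We give a short, elementary proof of their theorem, for closed and non-closed groups alike. A mountain climbing lemma shows that certain stabilisers are connected, and the classification follows from this by order arguments. The convergence group theorem is not used. The only result on group actions that we quote is H\"older's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Sone=\R/\Z$, and let $\Hom$ be the group of its orientation preserving homeomorphisms, with the uniform topology. It contains the rotation group $\SO$ and the M\"obius group $\PSL$. Call a subgroup $G$ \emph{highly transitive} if every element of $\Hom$ agrees on any given finite set with some element of $G$.

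For $k\geq1$ let $\Homk$ be the centraliser of the rotation $R_k$ through $1/k$. The covering $x\mapsto kx$ induces a surjection $\pi_k\colon\Homk\to\Hom$ with kernel $\langle R_k\rangle$, and we put $\PSLk=\pi_k^{-1}(\PSL)$. As in \cite{GM}, a group $G$ is a \emph{cyclic cover} of $\Gamma$, of degree $k$, if some conjugate of $G$ lies in $\Homk$ and is mapped onto $\Gamma$ by $\pi_k$. We give a new proof of the following theorem of Giblin and Markovic \cite[Theorem 1.1]{GM}.

\begin{thm}\label{thm:main}
Suppose that $G<\Hom$ acts transitively on $\Sone$ and contains a non-constant path. Then $G$ is of exactly one of the following types:
\begin{enumerate}
\item a conjugate of $\SO$;
\item a conjugate of $\PSL$;
\item a highly transitive group;
\item a conjugate of $\PSLk$ with $k>1$;
\item a cyclic cover, of degree $k>1$, of a highly transitive group.
\end{enumerate}
\end{thm}

The proof in \cite{GM} is an induction on \emph{continuous} $n$--transitivity, which requires group elements to be chosen continuously as functions of moving points. A separate compactness argument recognises $\SO$, and the convergence group theorem \cite{CJ,Ga,Hi,Tu} recognises the affine and M\"obius groups.

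Our proof makes no continuous choices. We lift $G$ to the line and let $H$ be the union of the compact connected sets of lifts that contain the identity. The key observation is that the stabiliser in $H$ of every finite set is again connected, so that its orbits are intervals. If $H$ acts freely, H\"older's theorem gives $\SO$. Otherwise the map sending $x$ to the next fixed point of its stabiliser generates the covering group. On the quotient circle, an $n$--transitive action with a non-trivial $n$--point stabiliser is then $(n+1)$--transitive. This leaves the sharply $n$--transitive actions, for which a direct calculation gives $n=3$ and $\PSL$. The ladder of transitivity is the one in \cite{GM}, and we point out below which individual steps come from that paper. We neither use nor reprove its intermediate results on continuous transitivity.

For closed groups the list becomes shorter.

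\begin{thm}[{\cite[Theorem 1.2]{GM}}]\label{thm:closed}
If the group $G$ of Theorem \ref{thm:main} is closed, then it is conjugate to $\SO$, to some $\PSLk$, or to some $\Homk$, where $k\geq 1$. These three alternatives exclude one another.
\end{thm}

This list was proposed by Ghys \cite{Gh}, without the hypothesis on paths. Giblin and Markovic also deduced the following statement, which they attribute as a conjecture to de la Harpe (see \cite{Be}).

\begin{thm}[{\cite[Theorem 1.3]{GM}}]\label{thm:max}
No closed subgroup lies strictly between $\PSL$ and $\Hom$.
\end{thm}

Section \ref{sec:stab} proves that stabilisers are connected, and Sections \ref{sec:theta}--\ref{sec:sharp} draw the consequences. The three theorems are assembled in Section \ref{sec:final}.

\section{Connected Stabilisers}\label{sec:stab}

From now on $G$ is as in Theorem \ref{thm:main}. Let $\tG$ be the group of all lifts to $\R$ of elements of $G$, with the uniform metric. It is a topological group, it acts transitively on $\R$, and it contains $T(x)=x+1$ in its centre. For $K<\tG$ we write $\Fix(K)$ for the set of points fixed by all of $K$, and $K_F$ for the pointwise stabiliser of a set $F$. A \emph{continuum} is a non-empty compact connected metric space.

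\begin{defn}
A subgroup $K<\tG$ is \emph{continuum-connected} if each of its elements lies in a continuum $C\subset K$ with $\id\in C$.
\end{defn}

\begin{prop}\label{prop:stab}
If $K$ is continuum-connected, then so is $K_x$ for every $x\in\R$.
\end{prop}

For the proof we need a version of the mountain climbing theorem, which goes back to Homma \cite{Ho} and Whittaker \cite{Wh}. Two climbers are to ascend while staying at equal heights. For arbitrary continuous profiles they cannot always do so along a path (see \cite{Hu}), and this is why we work with continua.

\begin{lem}\label{lem:climb}
Let $A,B$ be continua and let $u\colon A\to[\alpha,\beta]$ and $v\colon B\to[\alpha,\beta]$ be continuous. Suppose that $u(a_0)=v(b_0)=\alpha$ and $u(a_1)=v(b_1)=\beta$. Then $(a_0,b_0)$ and $(a_1,b_1)$ lie in the same component of
\[
Z=\{(a,b)\in A\times B: u(a)=v(b)\}.
\]
\end{lem}

\begin{proof}
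Suppose not. Since $Z$ is compact, it is a disjoint union of closed sets $Z_0\ni(a_0,b_0)$ and $Z_1\ni(a_1,b_1)$. The continuous function
\[
w(a,b)=\operatorname{dist}((a,b),Z_0)-\operatorname{dist}((a,b),Z_1)+i\,(u(a)-v(b))
\]
has no zero on $A\times B$, so $|w|\geq\epsilon$ for some $\epsilon>0$. As $A$ and $B$ are connected, there are sequences $a_0=p_0,\dots,p_m=a_1$ in $A$ and $b_0=q_0,\dots,q_n=b_1$ in $B$ with arbitrarily small steps. Take the steps so small that the values of $w$ at the four corners of each cell of the grid $(p_j,q_l)$ differ by less than $\epsilon$. These four values lie in a disc missing $0$, so the closed polygon through them has winding number zero about $0$. Summing over the cells, the same holds for the polygon through the values of $w$ around the boundary of the grid.

However, $w(a_0,b_0)$ is a negative real number and $w(a_1,b_1)$ is a positive one. The polygon goes from the first to the second in the closed upper half plane, along the sides $b=b_0$ and $a=a_1$. It returns in the closed lower half plane, along $b=b_1$ and $a=a_0$. Its winding number is therefore $-1$, a contradiction.
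\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Let $g\in K_x$, and let $A\subset K$ be a continuum containing $\id$ and $g$. Then $B=A\cup Ag$ is a continuum, because $g\in A\cap Ag$. Choose $p,q\in A$ at which $a\mapsto a(x)$ attains its minimum and its maximum. Since $g$ fixes $x$, evaluation at $x$ maps both $A$ and $B$ into $[p(x),q(x)]$. By Lemma \ref{lem:climb}, some continuum of pairs $(a,b)\in A\times B$ with $a(x)=b(x)$ contains $(p,p)$ and $(q,qg)$. Its image under $(a,b)\mapsto a^{-1}b$ is a continuum in $K_x$ containing $\id$ and $g$.
\end{proof}

Now define $H$ to be the union of all continua in $\tG$ that contain $\id$. If $C$ and $D$ are such continua, then so are $CD^{-1}$ and $gCg^{-1}$ for $g\in\tG$. Hence $H$ is a continuum-connected normal subgroup of $\tG$.

\begin{cor}\label{cor:orbit}
For every finite $F\subset\R$, the group $H_F$ is transitive on each component of $\R\setminus\Fix(H_F)$. Moreover, $H$ is transitive on $\R$.
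\end{cor}

\begin{proof}
By Proposition \ref{prop:stab} and induction, $H_F$ is connected, so its orbits are points or intervals. An orbit with one interior point is open. Each component of $\R\setminus\Fix(H_F)$ is thus partitioned into open orbits, and so is a single orbit.

Lift a non-constant path in $G$ to $\tG$ and translate it to start at $\id$. This shows that $H\neq\{\id\}$. The proper subset $\Fix(H)$ of $\R$ is invariant under the transitive group $\tG$, so it is empty. Now take $F=\emptyset$.
\end{proof}

\section{The map $\theta$}\label{sec:theta}

We recall H\"older's theorem (see \cite[Theorem 6.10]{Gh} or \cite{FF}).

\begin{thm}[H\"older]
If a group $K$ of increasing homeomorphisms of $\R$ acts freely, then there is a homomorphism $\tau\colon K\to(\R,+)$ such that $\tau(g)<\tau(h)$ if and only if $g(0)<h(0)$.
\end{thm}

We use it through the following standard consequence. Here $\Aff$ is the group of maps $x\mapsto\lambda x+c$ with $\lambda>0$. All changes of coordinate on $\R$ are by increasing homeomorphisms.

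\begin{lem}\label{lem:holder}
A group $K$ of increasing homeomorphisms of $\R$ that acts freely and transitively is conjugate to the group of all translations. An increasing homeomorphism that normalises the group of all translations belongs to $\Aff$.
\end{lem}

\begin{proof}
The formula $\phi(g(0))=\tau(g)$ defines a strictly increasing map $\phi\colon\R\to\R$ with $\phi\circ g=\phi+\tau(g)$ for all $g\in K$. Being monotone, $\phi$ is continuous somewhere, and hence everywhere by transitivity. Its image is a subgroup containing an interval, so $\phi$ is a homeomorphism and is the required conjugacy.

If $f$ normalises the translations, then $f(x+t)=f(x)+\sigma(t)$ with $\sigma$ additive and increasing. Thus $\sigma$ is linear and $f$ is affine.
\end{proof}

\begin{prop}\label{prop:rot}
If $H$ acts freely, then $G$ is conjugate to $\SO$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:holder} there is a coordinate in which $H$ is the group of all translations and $\tG$ is affine. In it $T$ is an affine map with $T(x)>x$ everywhere, hence a translation, which we may rescale to be $x\mapsto x+1$. The change of coordinate then descends to $\Sone$. An affine map commuting with $T$ is a translation, so $\tG=H$.
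\end{proof}

Assume from here until the end of Section \ref{sec:sharp} that $H$ does not act freely. Take $g\in H\setminus\{\id\}$ with a fixed point. As $\Fix(g)$ is invariant under $T$, its complement has a bounded component $(a,b)$, and $H_a$ fixes no point of $(a,b)$. By transitivity, every $x$ is isolated from the right in the closed set $\Fix(H_x)$. This set also contains $x+1$, so we may define
\[
\theta(x)=\min\{y>x: y\in\Fix(H_x)\}.
\]
Since $H$ is normal in $\tG$, the map $\theta$ commutes with every element of $\tG$. By Corollary \ref{cor:orbit},
\begin{equation}\label{eq:two}
H\text{ is transitive on the pairs }(x,y)\text{ with }x<y<\theta(x).
\end{equation}
The map $\theta$ plays the part of the covering transformation in \cite[Theorem 3.10]{GM}. Similar maps occur in McCleary's work on ordered permutation groups \cite{Mc}, and in Ghys's proof of Margulis's theorem on free subgroups \cite{Gh}.

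\begin{prop}\label{prop:theta}
After conjugating $G$ in $\Hom$, we have $\theta(x)=x+1/k$ for some integer $k\geq1$. In particular $G<\Homk$.
\end{prop}

\begin{proof}
The sets
\[
\{h\in H: h(0)\geq\theta(0)\}\quad\text{and}\quad\{h\in H: h(0)\leq0\ \text{ or }\ h(\theta(0))\leq\theta(0)\}
\]
are closed, non-empty and disjoint. Since $H$ is connected, some $h$ lies in neither, and $y=h(0)$ satisfies $0<y<\theta(0)<\theta(y)$. By \eqref{eq:two} it follows that $\theta(x)<\theta(y)$ whenever $x<y<\theta(x)$. The same inequality is clear when $y\geq\theta(x)$. So $\theta$ is strictly increasing. Its image is $H$--invariant, hence all of $\R$, and $\theta$ is a homeomorphism.

It follows that $H_{\theta(x)}=H_x$. The successive fixed points of $H_0$ to the right of $0$ are therefore $\theta(0),\theta^2(0),\dots$, and these tend to infinity because $\theta$ has no fixed point. One of them is $1$, say $\theta^k(0)=1$. Both $\theta^k$ and $T$ commute with the transitive group $H$, so $\theta^k=T$.

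Finally, extend an increasing homeomorphism $\phi\colon[0,\theta(0)]\to[0,1/k]$ to $\R$ by the rule $\phi\circ\theta=\phi+1/k$. Then $\phi$ commutes with $T$ and descends to the required conjugacy.
\end{proof}

\section{Consequences of 2--transitivity}\label{sec:ladder}

We keep the normalisation of Proposition \ref{prop:theta}, and regard $\Gamma=\pi_k(G)$ as acting on the circle $\R/\langle\theta\rangle$. Put
\[
P_n=\{(x_1,\dots,x_n)\in\R^n: x_1<\dots<x_n<\theta(x_1)\}.
\]
We say that $H$ is \emph{$n$--transitive} if it is transitive on $P_n$, and \emph{sharply} $n$--transitive if it also acts freely on $P_n$. By \eqref{eq:two}, $H$ is $2$--transitive. The next two statements are the counterparts of Propositions 4.4 and 4.6 of \cite{GM}. Thanks to Corollary \ref{cor:orbit}, they need only one element with the right fixed points, rather than a path of such elements.

\begin{prop}\label{prop:step}
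Let $n\geq2$. If $H$ is $n$--transitive but not sharply so, then it is $(n+1)$--transitive.
\end{prop}

\begin{proof}
Let $g\in H\setminus\{\id\}$ fix an element of $P_n$, and let $(a,b)$ be a component of $\R\setminus\Fix(g)$. Since $g$ commutes with $\theta$, it has at least $n$ fixed points in $[a,\theta(a))$, the first two being $a$ and $b$. So $g$ fixes some $X=(a,b,x_3,\dots,x_n)\in P_n$. Then $H_X$ has no fixed point in $(a,b)$, and is transitive there by Corollary \ref{cor:orbit}. By $n$--transitivity every orbit in $P_{n+1}$ contains a point $(a,y,b,x_3,\dots,x_n)$, and $H_X$ carries any such point to any other.
\end{proof}

\begin{cor}\label{cor:alt}
Either $H$ is $n$--transitive for all $n$, or it is sharply $n$--transitive for some $n\geq3$.
\end{cor}

\begin{proof}
By Proposition \ref{prop:step} we need only exclude sharp $2$--transitivity. Take $x<x'<y'<y<\theta(x)$ and $h\in H$ with $h(x)=x'$ and $h(y)=y'$. The function $h(t)-t$ is positive at $x$, negative at $y$ and positive at $\theta(x)$. So $h\neq\id$ fixes an element of $P_2$.
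\end{proof}

\begin{prop}\label{prop:high}
If $H$ is $n$--transitive for all $n$, then $\Gamma$ is highly transitive and $G$ is dense in $\Homk$.
\end{prop}

\begin{proof}
Let $f$ be an increasing homeomorphism of $\R$ commuting with $\theta$. It preserves each $P_n$, so on any finite union of $\theta$--orbits it agrees with an element of $H$. This proves the first claim. In particular some $h_m\in H$ agrees with $f$ on $\frac{1}{km}\Z$. As $h_m$ is monotone and $f$ is uniformly continuous, $h_m\to f$ uniformly. This proves the second.
\end{proof}

\section{Sharply transitive groups}\label{sec:sharp}

It remains to treat the second alternative of Corollary \ref{cor:alt}. That such actions should be projective is classical, and goes back to Brouwer \cite{Br} and Tits \cite{Ti}. We give direct proofs, starting on the line. The following proposition is a special case of a theorem of Solodov (see \cite[Theorem 6.12]{Gh} and \cite{FF}). As in the usual proof of that theorem, we find the translations by comparing elements near infinity.

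\begin{prop}\label{prop:aff}
Let $L$ be a group of increasing homeomorphisms of $\R$ that acts freely and transitively on the pairs $x<y$. Then $L$ is conjugate to $\Aff$.
\end{prop}

\begin{proof}
The stabiliser $L_0$ acts freely and transitively on each side of $0$. By Lemma \ref{lem:holder} we may assume that it acts on $(0,\infty)$ as the group of maps $x\mapsto\lambda x$, $\lambda>0$. The elements $g\in L$ for which
\[
\rho(g)=\lim_{x\to+\infty}g(x)/x
\]
exists in $(0,\infty)$ form a subgroup $M\supset L_0$, on which $\rho$ is a homomorphism.

Take $g\in L$ with $g(-1)=-1$ and $g(0)=1$. It has no second fixed point, so $g(x)/x>1$ for $x>0$. It agrees with each element of $L_0$ at most once, so $g(x)/x$ is injective, hence monotone, on $(0,\infty)$. This function tends to infinity as $x\to0$, so it is decreasing, and $g\in M$. Since $g^{-1}(0)<0<g(0)$ and $M\supset L_0$, the group $M$ is transitive. Hence $M=L$.

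Now $\rho$ maps $L_0$ isomorphically onto $(0,\infty)$. Its kernel is therefore a normal complement to $L_0$, and so acts freely and transitively. By Lemma \ref{lem:holder}, $L$ is conjugate to a subgroup of $\Aff$. This subgroup is transitive on the pairs $x<y$, so it is all of $\Aff$.
\end{proof}

Suppose that $H$ is sharply $n$--transitive with $n\geq3$, and let $X=(x_1,\dots,x_{n-2})\in P_{n-2}$. The points of $X$ cut $(x_1,\theta(x_1))$ into $n-2$ open intervals, which we call \emph{gaps}. The group $H_X$ acts freely and transitively on the increasing pairs in each gap. By Proposition \ref{prop:aff},
\begin{equation}\label{eq:gap}
H_X\text{ acts faithfully on each gap, as a conjugate of }\Aff.
\end{equation}
Recall that the commutator subgroup of $\Aff$ is the group of translations, and that every other element has a fixed point. The idea of comparing two gaps in the next proof is taken from \cite[Theorem 6.4]{GM}.

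\begin{prop}\label{prop:four}
$H$ is not sharply $n$--transitive for any $n\geq4$.
\end{prop}

\begin{proof}
Otherwise there are at least two gaps. By \eqref{eq:gap}, an element of $H_X$ outside the commutator subgroup has a fixed point in each of them. It is thus a non-trivial element fixing a member of $P_n$, a contradiction.
\end{proof}

\begin{prop}\label{prop:psl}
If $H$ is sharply $3$--transitive, then $G$ is conjugate to $\PSLk$.
\end{prop}

\begin{proof}
Apply \eqref{eq:gap} with $X=(0)$. We may identify $\R/\langle\theta\rangle$ with $\R\cup\{\infty\}$, preserving orientation, so that the class of $0$ becomes $\infty$ and $H_0$ acts as $\Aff$. An element of $\Gamma$ fixing $\infty$ has a lift in $\langle\tG,\theta\rangle$ fixing $0$. This lift normalises $H_0$, and hence also its commutator subgroup. So by Lemma \ref{lem:holder} the stabiliser of $\infty$ in $\Gamma$ is exactly $\Aff$.

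By $3$--transitivity some $w\in\Gamma$ sends $(0,1,\infty)$ to $(\infty,-1,0)$. It normalises the subgroup of $\Gamma$ fixing $0$ and $\infty$, which consists of the dilations $x\mapsto\lambda x$ with $\lambda>0$. Thus
\[
w(\lambda x)=\sigma(\lambda)\,w(x)
\]
for an automorphism $\sigma$ of the multiplicative group $(0,\infty)$. Since $\sigma(\lambda)=-w(\lambda)$, the map $\sigma$ is decreasing, and $1$ is its only fixed point. Now $w^2$ is a dilation $x\mapsto\mu x$. It commutes with all dilations and with $w$, so $\sigma\circ\sigma=\id$ and $\sigma(\mu)=\mu$. Hence $\sigma$ fixes both $\mu$ and $\lambda\sigma(\lambda)$, which gives $\mu=1$ and $\sigma(\lambda)=1/\lambda$. Therefore $w(-1)=w^2(1)=1$, and $w(x)=-1/x$ for all $x$. This map and $\Aff$ generate $\PSL$. So $\Gamma$ contains $\PSL$, and the two are equal because they are transitive with the same stabiliser of $\infty$.

After a conjugation in $\Homk$ we therefore have $\pi_k(G)=\PSL$. Let $r$ be the rotation through $1/k^2$. Then $\pi_k(r)$ is a rotation, so $rR_k^{\,j}\in G$ for some $j$. The $k$-th power of this element is $R_k$. Thus $G$ contains the kernel of $\pi_k$, and $G=\PSLk$.
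\end{proof}

\section{The Main Results}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $H$ acts freely, then $G$ is of type 1 by Proposition \ref{prop:rot}. Otherwise Proposition \ref{prop:theta} provides an integer $k\geq1$, and by Corollary \ref{cor:alt} and Proposition \ref{prop:four} there are two possibilities. If $H$ is sharply $3$--transitive, then $G$ is of type 2 or 4 by Proposition \ref{prop:psl}. If $H$ is $n$--transitive for all $n$, then $G$ is of type 3 or 5 by Proposition \ref{prop:high}.

To see that the types are disjoint, note that only type 1 is abelian. Groups of types 2 and 3 are transitive on pairs of distinct points, whereas groups of types 4 and 5 are not, since they commute with a conjugate of $R_k\neq\id$. Finally, groups of types 3 and 5 have finitely many orbits on $(\Sone)^4$. Those of types 2 and 4 have infinitely many, because they preserve the cross-ratio on the quotient circle.
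\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
In types 3 and 5, Proposition \ref{prop:high} shows that a conjugate of $G$ is dense in $\Homk$. If $G$ is closed, this conjugate equals $\Homk$. The three alternatives thus correspond to type 1, to types 2 and 4, and to types 3 and 5.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Let $G$ be a closed group containing $\PSL$. It is transitive on pairs of distinct points, so by Theorem \ref{thm:closed} it is $\Hom$ or a conjugate of $\PSL$. In the second case $G$ acts freely on positively oriented triples. Its subgroup $\PSL$ is already transitive on them, so $G=\PSL$.
\end{proof}

We also recover the remaining result announced in the abstract of \cite{GM}. It applies in particular to groups that are continuously $n$--transitive, in the sense of that paper, for some $n\geq4$.

\begin{cor}
A subgroup of $\Hom$ that contains a non-constant path and is transitive on positively oriented quadruples is dense in $\Hom$.
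\end{cor}

\begin{proof}
Such a group can only be of type 3, so Proposition \ref{prop:high} applies with $k=1$.
\end{proof}

\end{document}
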